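\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Extended Justified Representation and Optimal Average Satisfaction\\ with a Variable Number of Winners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study approval elections in which each of $m$ candidates is accepted or rejected separately, and a voter gains from every decision that matches her ballot. Freeman, Kahng and Pennock measured proportionality in this setting by the average satisfaction of large and cohesive groups. They obtained $29/32$ of the ideal value with a randomized rule, and showed that natural deterministic rules obtain at most one half. We prove that the optimal ratio for randomized rules is exactly $1$, and we give a deterministic polynomial-time rule with ratio $1-O(1/m)$, where the order of the loss is best possible. We also prove that an outcome satisfying extended justified representation (EJR) always exists and can be found in polynomial time. The algorithms rest on an identity for reversing two decisions at once.
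\end{abstract}

\maketitle

\section{Introduction}

In many elections the number of winners is not fixed in advance~\cite{Kil16}. A hall of fame may admit any number of nominees, and a referendum may pass any number of proposals. We consider the setting in which each of $n$ voters approves or disapproves each of $m$ candidates, and any set of candidates may win. Equivalently, $m$ binary decisions have to be made. The satisfaction of a voter is the number of decisions with which she agrees. Deciding by majority can leave $49\%$ of the voters with satisfaction zero.

For committees of fixed size, two standard ways to protect minorities are \emph{extended justified representation} (EJR)~\cite{ABC17} and lower bounds on the \emph{average satisfaction} of cohesive groups~\cite{SEL17}. Freeman, Kahng and Pennock~\cite{FKP20} brought this approach to elections with a variable number of winners. In their model, a group of $\ell n/m$ voters who are unanimous on $\ell$ candidates deserves satisfaction $\ell$. They gave an upper bound on the fraction of this claim that a deterministic rule can guarantee on average. They showed that straightforward adaptations of committee rules guarantee at most $1/2$, even for large $m$, and that a randomized rule guarantees $29/32$. This left two questions:
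\begin{quote}
\emph{Can a randomized rule meet the claim of every group in full? How close can a deterministic rule come?}
\end{quote}
To our knowledge, it has also been unknown whether EJR can always be satisfied in this setting. Chingoma, Grandi and Novaro~\cite{CGN24} study the axiom under constraints on the outcome, and prove existence for a class of constraints with at most three binary issues.

Other work on public decisions treats more general ballots or constraints, and uses entitlements adapted to that generality~\cite{SG22,CGP24,MPS24}. The claim considered here is demanding. Two opposed groups may be unanimous on the \emph{same} $\ell$ candidates, and each of them still deserves satisfaction $\ell$.

A natural approach is to create two candidates, ``accept $c$'' and ``reject $c$'', for every $c$, and to elect a committee of size $m$. Such a committee can be chosen to satisfy EJR in polynomial time~\cite{AH17,AEH18}, and even to lie in the core~\cite{BGP26}. However, it may contain both decisions on one candidate and neither decision on another. The usual swap argument for Proportional Approval Voting (PAV) has the same defect: it adds one member and removes the least useful one, whereas here adding a decision forces us to remove its opposite.

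\paragraph{Contributions}
We answer both questions and settle the existence of EJR.
\begin{itemize}
\item An outcome satisfying EJR can be computed in polynomial time. The same outcome gives average satisfaction at least $\ell-1$ to every group that deserves $\ell$ (Propositions~\ref{prop:ejr} and~\ref{prop:time}).
\item A deterministic polynomial-time rule guarantees the ratio $1-\frac{4}{m-1}$. For infinitely many $m$, no deterministic rule exceeds $1-\frac1m$ (Propositions~\ref{prop:det} and~\ref{prop:upper}).
\item A randomized rule guarantees the ratio $1$, which is optimal (Proposition~\ref{prop:rand}).
\end{itemize}
The main step is to reverse the disputed decision together with a second one, and to sum over all choices of the second. For a score whose increments over \emph{two} units of satisfaction are harmonic, this sum recovers the inequality behind the analysis of PAV~\cite{ABC17,AEH18}, which appears as condition (P3) in~\cite{BGP26}. Our inequality is not strict, so EJR needs a separate argument for the case of equality. To obtain polynomial running time we accept only improvements above an inverse-polynomial threshold, a technique of Aziz and Huang~\cite{AH17} (see also~\cite{AEH18}).

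\section{Variable Number of Winners and Representation Properties}

There is a set $N$ of $n$ voters and a set $C$ of $m$ candidates. We assume $m\ge2$, since for $m=1$ majority rule meets all the requirements below. Voter $i$ approves the candidates in $A_i\subseteq C$ and disapproves the others. An \emph{outcome} is any set $W\subseteq C$. Voter $i$ \emph{agrees} with $W$ on $c$ if $c$ belongs to both or neither of $A_i$ and $W$. Her \emph{satisfaction} is the number of candidates on which she agrees:
\[
u_i(W)=|A_i\cap W|+|C\setminus(A_i\cup W)|.
\]
We write $u_i$ when $W$ is clear, and put $q=n/m$.

A group $S\subseteq N$ is \emph{unanimous} on $c$ if all its members approve $c$ or all disapprove $c$. In that case $S$ \emph{wins} $c$ if its members agree with $W$ on $c$, and \emph{loses} $c$ otherwise. We use these two words only for candidates on which $S$ is unanimous.

\begin{definition}[Deserving group]
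Let $\ell\in\{1,\dots,m\}$. A group $S$ \emph{deserves $\ell$} if $|S|\ge\ell q$ and $S$ is unanimous on at least $\ell$ candidates.
\end{definition}

These are the $\ell$-large and $\ell$-cohesive groups of~\cite{FKP20}.

\begin{definition}[EJR]
An outcome satisfies \emph{EJR} if, for every $\ell$, every group that deserves $\ell$ contains a voter $i$ with $u_i\ge\ell$.
\end{definition}

\begin{definition}[Average satisfaction]
The \emph{average satisfaction} of $S$ is $\frac1{|S|}\sum_{i\in S}u_i$. A rule \emph{guarantees the ratio $\alpha$} if, in every election and for every $\ell$, every group that deserves $\ell$ has average satisfaction at least $\alpha\ell$. For a randomized rule, $u_i$ is replaced by its expectation.
\end{definition}

We will use the following observation several times. If $S$ deserves $\ell$ and loses no candidate, then all its members have satisfaction at least $\ell$.

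\section{Scores and Flips}

To \emph{flip} a candidate is to reverse the decision on it. A \emph{single flip} changes one decision and a \emph{double flip} changes two. For a function $f$ on the nonnegative integers, the \emph{$f$-score} of $W$ is $\sum_{i\in N}f(u_i(W))$. The \emph{gain} of a flip is the resulting increase in the score. We write $g(c)$ and $g(c,d)$ for the gains of a single and a double flip. Let $D_c$ be the set of voters who disagree with $W$ on $c$.

\begin{lemma}\label{lem:double}
Let $b(u)=f(u+2)-f(u)$. For every outcome $W$ and candidate $c$,
\[
\sum_{d\ne c}g(c,d)=\sum_{i\in D_c}(m-1-u_i)\,b(u_i)\;-\sum_{i\notin D_c,\ u_i\ge2}(u_i-1)\,b(u_i-2).
\]
\end{lemma}
\begin{proof}
A voter in $D_c$ disagrees on exactly $m-1-u_i$ candidates other than $c$. Flipping one of them together with $c$ raises her satisfaction by $2$, and every other double flip containing $c$ leaves it unchanged. A voter outside $D_c$ agrees on exactly $u_i-1$ candidates other than $c$. Flipping one of them together with $c$ lowers her satisfaction by $2$, and every other double flip containing $c$ leaves it unchanged.
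\end{proof}

We now choose $f$ so that all terms of the last sum are equal. Let $\lambda=\sum_{r=1}^{8m^2}(-1)^{r+1}/r$. This is a rational number in $[0,1]$ with $|\lambda-\ln2|\le 1/(8m^2)$. Define
\[
\psi(0)=0,\qquad \psi(1)=\lambda,\qquad \psi(u+2)=\psi(u)+\frac1{u+1}.
\]

\begin{lemma}\label{lem:key}
For the $\psi$-score, every outcome $W$ and every candidate $c$,
\[
\sum_{d\ne c}g(c,d)\ \ge\ m\Big(\sum_{i\in D_c}\frac1{u_i+1}-q\Big).
\]
In particular, if $\sum_{i\in D_c}\frac1{u_i+1}\ge q+\frac1{m^2}$, then some double flip gains at least $1/m^2$.
\end{lemma}
\begin{proof}
In Lemma~\ref{lem:double}, a voter in $D_c$ contributes
\[
\frac{m-1-u_i}{u_i+1}=\frac m{u_i+1}-1 .
\]
A voter outside $D_c$ contributes $-1$ if $u_i\ge2$, and $0$ otherwise. Adding over the $n=mq$ voters gives the inequality. Under the additional assumption, the $m-1$ gains on the left sum to at least $1/m$.
\end{proof}

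The value of $\lambda$ is irrelevant to double flips. It is chosen to make $\psi$ strictly concave on $\{0,\dots,m\}$. Let $a(u)=\psi(u+1)-\psi(u)$.

\begin{lemma}\label{lem:concave}
We have $a(m-1)\ge\frac1{4m}$, and $a(u-1)-a(u)\ge\frac1{4m^2}$ for $1\le u\le m-1$.
\end{lemma}
\begin{proof}
Let $I(u)=\int_0^1\frac{t^u}{1+t}\,dt$. Both $a$ and $I$ satisfy the recurrence $x(u)+x(u+1)=\frac1{u+1}$, with $a(0)=\lambda$ and $I(0)=\ln 2$. Hence $|a(u)-I(u)|\le 1/(8m^2)$ for all $u$. Since $1+t\le2$, we have $I(m-1)\ge\frac1{2m}$ and
\[
I(u-1)-I(u)\ \ge\ \frac12\int_0^1t^{u-1}(1-t)\,dt=\frac1{2u(u+1)}\ \ge\ \frac1{2m^2}.
\]
Both claims follow.
\end{proof}

\section{MaxFlip}

Algorithm~\ref{alg:maxflip} (MaxFlip) repeatedly performs the best single or double flip, and stops when every gain is below a threshold $\varepsilon$. In this section we use $f=\psi$ and $\varepsilon=1/(4m^3)$.

\begin{algorithm}[h]
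\caption{MaxFlip$(f,\varepsilon)$}\label{alg:maxflip}
\begin{algorithmic}[1]
\STATE $W\leftarrow\emptyset$
\WHILE{some single or double flip raises the $f$-score of $W$ by at least $\varepsilon$}
\STATE Apply to $W$ a single or double flip of largest gain.
\ENDWHILE
\RETURN $W$
\end{algorithmic}
\end{algorithm}

We first show that double flips control average satisfaction.

\begin{lemma}\label{lem:avg}
If a group that deserves $\ell$ has average satisfaction below $\ell-1$, then some double flip raises the $\psi$-score by at least $1/m^2$.
\end{lemma}
\begin{proof}
Let $S$ be such a group. It loses some candidate $c$, so $S\subseteq D_c$. Satisfactions are integers, so $\sum_{i\in S}(u_i+1)\le\ell|S|-1$. The inequality $1/x\ge2/\ell-x/\ell^2$, valid for $x>0$, gives
\[
\sum_{i\in D_c}\frac1{u_i+1}\ \ge\ \frac{2|S|}{\ell}-\frac{\ell|S|-1}{\ell^2}=\frac{|S|}\ell+\frac1{\ell^2}\ \ge\ q+\frac1{m^2}.
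\]
Now apply Lemma~\ref{lem:key}.
\end{proof}

Double flips alone do not yield EJR. Take two candidates and two opposite voters whose satisfactions are $0$ and $2$. EJR fails, and the only double flip just exchanges their satisfactions. The next lemma shows that every remaining violation has a similar form, and that a single flip then helps.

\begin{lemma}\label{lem:ejr}
If $W$ violates EJR, then some single or double flip raises the $\psi$-score by at least $\varepsilon=1/(4m^3)$.
\end{lemma}
\begin{proof}
Let $S$ deserve $\ell$, with $u_i\le\ell-1$ for all $i\in S$. Suppose for a contradiction that every single and double flip gains less than $\varepsilon$. By Lemma~\ref{lem:avg},
\begin{equation}\label{eq:level}
u_i=\ell-1\quad\text{for all }i\in S .
\end{equation}
In particular, $S$ loses at least one candidate.

Let $c$ be any candidate that $S$ loses. Then $S\subseteq D_c$ and $\sum_{i\in S}\frac1{u_i+1}=|S|/\ell\ge q$. A voter in $D_c\setminus S$ has satisfaction at most $m-1$, so she would add at least $1/m$ to this sum. Lemma~\ref{lem:key} would then give a double flip of gain at least $1/m^2$. Using Lemma~\ref{lem:key} once more, we conclude that
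\begin{equation}\label{eq:rigid}
D_c=S\quad\text{and}\quad\sum_{d\ne c}g(c,d)\ge0\qquad\text{for every $c$ that $S$ loses.}
\end{equation}

Suppose first that $\ell=m$. Then $S=N$. By \eqref{eq:level} and Lemma~\ref{lem:concave}, flipping a lost candidate gains $n\,a(m-1)\ge\varepsilon$, a contradiction.

So $\ell<m$. We claim that $S$ loses at least two candidates. Otherwise $S$ wins at least $\ell-1$ candidates. By \eqref{eq:level}, it then wins exactly $\ell-1$, and these account for the entire satisfaction of every member. Hence every member disagrees with $W$ on each of the other $m-\ell+1\ge2$ candidates. The group is therefore unanimous on all of them and loses all of them, which proves the claim.

Let $c$ and $c'$ be two candidates that $S$ loses. By \eqref{eq:rigid}, $D_c=D_{c'}=S$. Thus members of $S$ have $u_i\le m-2$, all other voters have $u_i\ge2$, and
\begin{align*}
g(c)&=\sum_{i\in S}a(u_i)-\sum_{i\notin S}a(u_i-1),\\
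g(c,c')&=\sum_{i\in S}\big(a(u_i)+a(u_i+1)\big)-\sum_{i\notin S}\big(a(u_i-1)+a(u_i-2)\big).
\end{align*}
By Lemma~\ref{lem:concave},
\begin{align*}
2g(c)-g(c,c')&=\sum_{i\in S}\big(a(u_i)-a(u_i+1)\big)+\sum_{i\notin S}\big(a(u_i-2)-a(u_i-1)\big)\\
&\ge\frac n{4m^2}\ \ge\ m\varepsilon .
\end{align*}
On the other hand, the sum in \eqref{eq:rigid} is nonnegative, and each of its $m-2$ terms other than $g(c,c')$ is below $\varepsilon$. Hence $g(c,c')\ge-(m-2)\varepsilon$. Together these bounds give $g(c)\ge\varepsilon$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ejr}
The outcome of MaxFlip$(\psi,1/(4m^3))$ satisfies EJR, and gives average satisfaction at least $\ell-1$ to every group that deserves $\ell$.
\end{proposition}
\begin{proof}
When the algorithm stops, every single or double flip gains less than $1/(4m^3)$. Apply Lemmas~\ref{lem:avg} and~\ref{lem:ejr}.
\end{proof}

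\begin{proposition}\label{prop:time}
MaxFlip$(\psi,1/(4m^3))$ stops after $O(n^2m^5\log m)$ arithmetic operations on rationals of polynomial length.
\end{proposition}
\begin{proof}
Let $H_m=\sum_{r=1}^m1/r$. For $u\le m$ we have $0\le\psi(u)\le1+H_m$, so the score lies in $[0,n(1+H_m)]$. Hence there are $O(nm^3\log m)$ iterations. Each evaluates $O(m^2)$ flips, at a cost of $O(n)$ operations per flip. The values $\psi(0),\dots,\psi(m)$ are computed once, and have the common denominator $(8m^2)!$.
\end{proof}

\section{Optimal Average Satisfaction}

The guarantee $\ell-1$ is a poor fraction of $\ell$ when $\ell$ is small. To obtain a ratio close to $1$ for all groups, we give more weight to voters with low satisfaction. Define
\[
\varphi(0)=\varphi(1)=0,\qquad \varphi(u+2)=\varphi(u)+b(u),\qquad
b(u)=\begin{cases}2,&u=0,\\ 1/u,&u\ge1.\end{cases}
\]
For an outcome $W$, put $B=\sum_{i\in N}b(u_i)$ and $B_c=\sum_{i\in D_c}b(u_i)$.

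\begin{lemma}\label{lem:phi}
If no double flip raises the $\varphi$-score of $W$ by more than $\varepsilon$, then
\[
B_c\le\frac{m+3}{m-1}\,q+\varepsilon\qquad\text{for every }c\in C.
\]
\end{lemma}
\begin{proof}
We use two pointwise bounds:
\[
u\,b(u)\le1\quad(u\ge0),\qquad (u-1)\,b(u-2)\le1+3b(u)\quad(u\ge2).
\]
The second reads $2\le5/2$ for $u=2$, and $\frac1{u-2}\le\frac3u$ for $u\ge3$. Substituting them in Lemma~\ref{lem:double} gives
\[
(m-1)\varepsilon\ \ge\ \big((m-1)B_c-|D_c|\big)-\big(n-|D_c|+3(B-B_c)\big),
\]
that is,
\begin{equation}\label{eq:Bc}
(m+2)B_c\le n+3B+(m-1)\varepsilon .
\end{equation}
Voter $i$ belongs to $m-u_i$ of the sets $D_c$, so
\[
\sum_{c\in C}B_c=\sum_{i\in N}(m-u_i)b(u_i)\ \ge\ mB-n .
\]
Summing \eqref{eq:Bc} over all $c$ therefore yields $m(m-1)B\le2(m+1)n+m(m-1)\varepsilon$, or
\[
B\le\frac{2(m+1)}{m-1}\,q+\varepsilon .
\]
We substitute this bound and $n=mq$ in \eqref{eq:Bc}, and obtain
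\[
(m+2)B_c\le\frac{m(m-1)+6(m+1)}{m-1}\,q+(m+2)\varepsilon .
\]
The numerator equals $(m+2)(m+3)$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:det}
MaxFlip$(\varphi,1/m^3)$ runs in polynomial time and guarantees the ratio $1-\frac4{m-1}$.
\end{proposition}
\begin{proof}
We have $0\le\varphi(u)\le2+H_m$ for $u\le m$, so the running time is bounded as in Proposition~\ref{prop:time}.

Let $S$ deserve $\ell$, and let $U=\sum_{i\in S}u_i$. We may assume that $S$ loses some candidate $c$. For every integer $u\ge0$ we have $b(u)\ge2/\ell-u/\ell^2$; for $u=0$ this holds because $\ell\ge1$. By Lemma~\ref{lem:phi} and $q\le|S|/\ell$,
\[
\frac{2|S|}\ell-\frac U{\ell^2}\ \le\ B_c\ \le\ \frac{m+3}{m-1}\cdot\frac{|S|}\ell+\frac1{m^3}.
\]
Multiplying by $(m-1)\ell^2$ and rearranging gives
\[
(m-1)U\ \ge\ (m-5)\,\ell|S|-\frac{(m-1)\ell^2}{m^3}.
\]
The last fraction is less than $1$ and the other terms are integers. Hence $(m-1)U\ge(m-5)\ell|S|$, as required.
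\end{proof}

That deterministic rules cannot reach the ratio $1$ is due to Freeman et al.~\cite{FKP20}. For completeness we give a short example, which shows that the order of the loss in Proposition~\ref{prop:det} is right.

\begin{proposition}\label{prop:upper}
If $m\equiv2\pmod4$, then no deterministic rule guarantees a ratio above $1-\frac1m$ on elections with $m$ candidates.
\end{proposition}
\begin{proof}
Let $m=2t$ with $t$ odd, and split $C$ into two sets $X$ and $Y$ of size $t$. Take four voters with the ballots $X\cup Y$, $X$, $Y$ and $\emptyset$. The first two voters deserve $t$, and so do the last two. If $x=|W\cap X|$, the average satisfactions of these groups are $x+t/2$ and $t-x+t/2$. Since $t$ is odd, one of them is at most $t-1/2=t(1-1/m)$.
\end{proof}

We turn to randomized rules. For $x\in[0,1]^C$, accept each candidate $c$ independently with probability $x_c$. The expected satisfaction of voter $i$ is
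\[
u_i(x)=\sum_{c\in A_i}x_c+\sum_{c\notin A_i}(1-x_c).
\]
The \emph{Nash lottery} chooses an $x$ that maximizes $\prod_iu_i(x)$. Its analysis follows the first-order argument known for dividing a budget~\cite{ABM19}, with the additional step of comparing $x$ to its complement.

\begin{proposition}\label{prop:rand}
The Nash lottery guarantees the ratio $1$, and no randomized rule guarantees more. Moreover, for every positive integer $K$, a lottery that gives expected average satisfaction at least $\ell-1/K$ to every group that deserves $\ell$ can be computed in time polynomial in $n$, $m$ and $K$.
\end{proposition}
\begin{proof}
A maximizer $x$ exists by compactness. All $u_i=u_i(x)$ are positive, since the point $(\frac12,\dots,\frac12)$ has a positive product. Hence the derivative of $\sum_i\ln u_i$ at $x$ is at most zero in every feasible direction. The point $\mathbf1-x$ gives voter $i$ satisfaction $m-u_i$. Moving towards it shows that $\sum_i(m-2u_i)/u_i\le0$, that is,
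\begin{equation}\label{eq:nash}
\sum_{i\in N}\frac1{u_i}\le2q .
\end{equation}

Let $S$ deserve $\ell$. If $S$ wins with probability $1$ every candidate on which it is unanimous, then all its members have $u_i\ge\ell$. Otherwise, let $c$ be a candidate on which $S$ is unanimous and loses with positive probability. Let $P\supseteq S$ be the set of voters who share its opinion of $c$. It is feasible to move $x_c$ in the direction that $P$ prefers, so $\sum_{i\in P}1/u_i\le\sum_{i\notin P}1/u_i$. Together with \eqref{eq:nash}, this gives $\sum_{i\in S}1/u_i\le q$. By the inequality of arithmetic and harmonic means, the average satisfaction of $S$ is at least $|S|/q\ge\ell$.

For the upper bound, take two opposite voters and $m$ even. Each of them deserves $m/2$, and their satisfactions always sum to $m$.

For the last claim, replace each candidate by $K$ copies and run MaxFlip on the new election as in Proposition~\ref{prop:ejr}. Let $x_c$ be the fraction of the copies of $c$ that are accepted. A group that deserves $\ell$ in the original election deserves $K\ell$ in the new one, where its average satisfaction is therefore at least $K\ell-1$. Dividing by $K$ gives its expected average satisfaction under $x$.
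\end{proof}

\section{Discussion}

We have shown that EJR is always attainable with a variable number of winners. We have also determined the optimal ratio of average satisfaction: exactly for randomized rules, and up to a constant factor in the loss for deterministic rules. Table~\ref{tab:rules} compares the guarantees.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Rule & Deterministic & Guarantee to a group deserving $\ell$\\
\midrule
Adapted committee rules~\cite{FKP20} & yes & ratio at most $1/2$\\
Randomized rule of~\cite{FKP20} & no & average $\frac{29}{32}\ell$\\
\midrule
MaxFlip with $\psi$ & yes & average $\ell-1$, and EJR\\
MaxFlip with $\varphi$ & yes & average $\big(1-\frac4{m-1}\big)\ell$\\
Nash lottery & no & average $\ell$\\
\bottomrule
\end{tabular}
\caption{Guarantees for elections with a variable number of winners.}
\label{tab:rules}
\end{table}

The results use the fact that every voter has an opinion on every candidate, and this assumption cannot be dropped. Suppose two voters disagree about one candidate and both abstain on a second, gaining nothing from either decision on it. Then each voter deserves $1$, but only one of them can be satisfied.

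Two questions remain. First, we have not determined the leading constant in the deterministic loss. Propositions~\ref{prop:det} and~\ref{prop:upper} place it between $1$ and $4$. Second, we do not know whether there is always a deterministic outcome in the \emph{core}. This would mean that no group of $\ell n/m$ voters can choose decisions on $\ell$ candidates such that each member agrees with more of them than with the entire outcome. Lemma~\ref{lem:key} supplies, in non-strict form, one of the conditions in the core certificate of Becker et al.~\cite{BGP26}. The cap on the payments to each winner is what is missing.

\end{document}
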